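\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\varepsilon}
\def\Prob{\mathbb{P}}
\def\Exp{\mathbb{E}}
\def\reals{\mathbb{R}}
\def\integers{\mathbb{Z}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cZ{\mathcal{Z}}
\def\fl{\mathfrak{l}}
\def\fz{\mathfrak{z}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Local equilibrium in a rectangle]
{Local equilibrium of independent particles in a rectangle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Independent particles enter a large rectangle through one side and are
absorbed when they leave it. N\'andori and Teolis gave abstract conditions
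under which the particle density converges to a solution of the heat or the
Laplace equation. We give a short proof of their theorem by recognizing the
kernel in their main hypothesis as the exit density of planar Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

When a large system is coupled to unequal reservoirs, one expects it to look
like an equilibrium system near each interior point, with a parameter that
varies according to a diffusion equation. Deriving this picture from the
microscopic dynamics is a long standing task of statistical mechanics
\cite{BLRB00}. For non-interacting particles the parameter is the density, and
the question reduces to the study of one particle started next to an absorbing
wall.

Two methods are available. The first is duality, familiar from stochastic
models such as \cite{KMP}: one follows a reversed particle from the point of
observation until it meets the boundary. This is quick, but the injection has
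to be matched exactly to the dynamics. The second method follows the particle
forward in time and relies on a local limit theorem conditioned on survival.
Dolgopyat and N\'andori \cite{DN16} used it for Lorentz tubes. N\'andori and
Teolis \cite{NT} extended it to rectangles and put it in an abstract form.
Their main theorem \cite[Theorem 2.1]{NT} obtains the hydrodynamic and the
hydrostatic limit from three hypotheses (H1)--(H3), with no Markov or
reversibility assumption. That theorem is the subject of this note. Checking
the hypotheses for the Lorentz gas is a separate part of \cite{NT}, which we do
not revisit.

Most of the proof in \cite[Section 5]{NT} is spent on identifying the limit.
Two series are multiplied and integrated term by term, and a cancellation
estimate for the resulting double series allows a time cutoff to be removed.
The sum is then identified in one of two ways. One is a comparison with random
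walks, which needs both a microscopic duality and the validity of (H2) and (H3)
for random walks. The other, carried out in the hydrostatic case only, is to
check harmonicity and the boundary values on all four sides. To handle the
corners, the boundary data are truncated and the argument is run again in a
larger rectangle.

We apply duality \emph{after} the scaling limit, where it is available
whatever the microscopic dynamics may be. The limit in (H2) is a product of
two factors. Up to a constant, one is the density of the time at which a
Brownian motion leaves an interval through its left end. The other is the
symmetric transition density of a killed Brownian motion. Their product is
therefore the joint density of the time and place at which a planar Brownian
motion, started from the point of observation, leaves the rectangle through
the West side. This identifies both limits at once. No double series, auxiliary
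random walk, computation of boundary values or truncated Dirichlet problem is
needed.

The Brownian facts that we use are classical, and we include their short
proofs. The link between the meander and first passage densities belongs to
excursion theory, see \cite{Ch76}. The exit law from an interval is in
\cite[Section 2.8]{KS}, and the probabilistic solution of the two Dirichlet
problems goes back to Kakutani \cite{K44} and Doob \cite{D55}; it also appears
in \cite[Section 4]{NT}. From \cite{NT} we keep the cutoff in time, the Riemann
sum over the boundary, the averaging of the injection rate, and the idea of
enlarging the rectangle near the corners.

One point about the statement needs care. In \cite{NT}, (H3) is written for
each fixed vertical displacement, but it is applied to order $L$ displacements
simultaneously. We make this uniformity explicit, because without it the
theorem is false. Under any reading of (H3) that supports the proof in
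\cite{NT}, our proof applies as well (Remark \ref{rem:sharp}).

Section \ref{sec2} contains the model and the theorem, and Section \ref{sec3}
the example that explains our reading of (H3). The proof is independent of
that example. It consists of one lemma on Brownian motion in Section
\ref{sec4} and a passage to the limit in Section \ref{sec5}.

\section{Abstract setup}
\label{sec2}

\subsection{The particle system}

Fix a two dimensional lattice $\cL\subset\reals^2$ and vectors
$w_1,\dots,w_J\in\cL$, and call $\fl$ and $\fl+w_j$ neighbors. For
$z\in\reals^2$, denote by $\langle z\rangle$ the lattice point nearest to $z$
among those with first coordinate at least $z_1$, ties being broken
lexicographically. A \emph{West site} is a point $\fl\in\cL$ with $\fl_1\ge0$
that has a neighbor with negative first coordinate.

Each West site $\fl$ carries the law $\Prob_\fl$ of a c\`adl\`ag $\cL$-valued
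process $(\cZ_r)_{r\ge0}$ with $\cZ_0=\fl$, which need not be Markov. The law
of $\cZ-\fl$ depends only on the set $\{j:(\fl+w_j)_1<0\}$. In particular, it
does not change when $\fl$ is moved by a vertical lattice vector. For
$Q\subset\reals^2$ we write $\tau_Q=\inf\{r\ge0:\cZ_r\notin Q\}$.

Let $D=[0,A]\times[0,1]$ with $A>0$. For a large real number $L$, let
$D_L=LD\cap\cL$, let $\partial_WD_L$ be the set of West sites in $D_L$, and put
$\cJ(\fl)=\{j:\fl+w_j\notin D_L\}$. The injection is described by three
non-negative functions: a continuous function $f$ on $[0,1]$, a function $\bA$
on the subsets of $\{1,\dots,J\}$, and a continuous $1$-periodic function $\bB$
with $\int_0^1\bB=1$. Given $t\in(0,\infty]$, particles are born at the points
$(r,\fl)$ of a Poisson process on $(-t,0]\times\partial_WD_L$ whose rate at the
site $\fl$ is
\begin{equation}
\label{eq:rate}
\bA(\cJ(\fl))\,\bB(r)\,f(\fl_2/L)\,dr .
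\end{equation}
A particle born at $\fl$ moves according to $\Prob_\fl$, independently of
everything else, and is removed when it first leaves $D_L$. We denote by
$\Lambda_t(\fz)$ the number of particles found at $\fz\in\cL$ at time $0$.

Define $F$ on $\partial D$ by $F(0,y)=f(y)$ on the West side and $F=0$
elsewhere. The macroscopic equations are
\begin{gather}
\Delta u=0,\qquad u|_{\partial D}=\varsigma F, \label{eq:laplace}\\
v_t=\tfrac12\Delta v,\qquad v(t,\cdot)|_{\partial D}=\varsigma F,
\qquad v(0,\cdot)=0. \label{eq:heat}
\end{gather}
As usual, $u$ and $v$ denote the bounded classical solutions that attain the
data at every point where the data are continuous.

\begin{theorem}[N\'andori--Teolis]
\label{thm1}
Suppose that (H1)--(H3) below hold, and define $\varsigma$ by
\eqref{eq:varsigma}. Let $z$ be an interior point of $D$ and let $\fz_L\in\cL$
satisfy $\fz_L/L\to z$; for instance, $\fz_L=\langle zL\rangle$. Then
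\begin{equation}
\label{eq:static}
\lim_{L\to\infty}\Exp\,\Lambda_\infty(\fz_L)=u(z)
\end{equation}
and, for every $t\in(0,\infty)$,
\begin{equation}
\label{eq:dynamic}
\lim_{L\to\infty}\Exp\,\Lambda_{tL^2}(\fz_L)=v(t,z).
\end{equation}
\end{theorem}

The hypotheses involve the continuous functions
\begin{align}
\phi(\eta,\gamma,\xi)&=\frac1{\sqrt{2\pi}}\sum_{n\in\integers}
\Big(e^{-(\gamma-\eta-2n\xi)^2/2}-e^{-(\gamma+\eta+2n\xi)^2/2}\Big),
\label{eq:phi}\\
\psi(\alpha,\beta)&=\sum_{n\in\integers}(\alpha+2n\beta)\,
e^{-(\alpha+2n\beta)^2/2}.
\label{eq:psi}
\end{align}
By the reflection principle, $\phi(\eta,\cdot,\xi)$ is the density at time $1$
of a standard Brownian motion started from $\eta$ and killed at $0$ and $\xi$
\cite[Section 2.8]{KS}. The function $\psi(\cdot,\beta)$ plays the same role
for the Brownian meander killed at $\beta$ \cite{Ch76}, but we only need the
formula \eqref{eq:psi}.

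\begin{enumerate}
\item[(H1)] {\bf Vertical rational dependence.}
{\it The lattice $\cL$ contains a non-zero vertical vector.}
\end{enumerate}

Let $\mathbf e=(0,b)$, $b>0$, be the shortest such vector, and let
$\fl^1,\dots,\fl^K$ be the West sites with second coordinate in $[0,b)$. Every
West site can be written uniquely as $\fl^k+m\mathbf e$ with $m\in\integers$,
and is then said to have \emph{type} $k$. For large $L$, the weight
$\bA(\cJ(\fl))$ takes a single value $\bA_k$, independent of $L$, on the sites
of type $k$ that are farther than $\max_j|w_j|$ from the top and the bottom of
$LD$.

\begin{enumerate}
\item[(H2)] {\bf Conditional local invariance principle.}
{\it For some constants $c_1,\dots,c_K$, the West sites $\fl$ of type $k$
satisfy, with $\eta=\fl_2/\sqrt T$,
\begin{multline*}
T^{3/2}\,\Prob_\fl\Big(\cZ_T=\langle(\alpha,\gamma)\sqrt T\rangle,\
\tau_{[0,\beta\sqrt T]\times[0,\xi\sqrt T]}>T\Big)\\
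=c_k\,\psi(\alpha,\beta)\,\phi(\eta,\gamma,\xi)+o(1)
\end{multline*}
as $T\to\infty$, uniformly for $(\alpha,\beta,\eta,\gamma,\xi)$ in compact
subsets of
$$U=\{0<\alpha<\beta,\ 0<\eta<\xi,\ 0<\gamma<\xi\}.$$}

\item[(H3)] {\bf Moderate deviation bounds.}
{\it For each $x\in(0,1)$ and each $k$, the quantity
\[
\Gamma_k(x,y,\delta,L)=L\int_{\reals_+\setminus[\delta L^2,L^2/\delta]}
\Prob_{\fl^k}\big(\cZ_r=\langle(x,y)L\rangle,\
\tau_{[0,L]\times\reals}>r\big)\,dr
\]
satisfies
\[
\lim_{\delta\to0}\,\limsup_{L\to\infty}\,\sup_{|y|\le1/2}
\Gamma_k(x,y,\delta,L)=0 .
\]}
\end{enumerate}

The constant in the theorem is the same as in \cite{NT}, namely
\begin{equation}
\label{eq:varsigma}
\varsigma=\frac{\sqrt{2\pi}}{b}\sum_{k=1}^K\bA_kc_k .
\end{equation}

\begin{remark}
\label{rem:conv}
We have spelled out two conventions that are implicit in \cite{NT}. First,
(H3) is displayed there for fixed $y\in(-1,1)$, and is then summed over all of
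$\partial_WD_L$ to obtain \cite[(5.2)]{NT}. This is why we include a supremum
over $y$. Second, the law of a particle is indexed there by $\cJ(\fl)$, which
differs from $\{j:(\fl+w_j)_1<0\}$ at a bounded number of sites near the
corners, but these sites are treated like all others of their type. We do the
same. One may also give them laws of their own, as long as these laws,
translated vertically, obey (H2) and (H3). The proof is unchanged, since these
sites enter only through the upper bounds in Steps 1 and 4.
\end{remark}

\subsection{Local equilibrium}

Convergence of the means determines the local statistics, by an observation
made in \cite{DN16}. Write $v(\infty,\cdot)=u$.

\begin{corollary}
Assume (H1)--(H3). Let $t\in(0,\infty]$, let $z_1,\dots,z_n$ be distinct
interior points of $D$, and let $\mathfrak a_1,\dots,\mathfrak a_n\in\cL$ be
distinct. Then the variables
$\Lambda_{tL^2}(\langle z_iL\rangle+\mathfrak a_j)$ converge jointly in law to
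independent Poisson variables with means $v(t,z_i)$.
\end{corollary}

\begin{proof}
Mark each birth with the position of the particle at time $0$, or with a
cemetery state if it has been removed. The marks are independent, so the
numbers of particles at distinct sites are independent Poisson variables
\cite[Chapter 5]{Ki93}. The $n^2$ sites in question are distinct for large $L$,
and the means converge by Theorem \ref{thm1}.
\end{proof}

\section{An example}
\label{sec3}

If (H3) is required only for each fixed $y$, then \eqref{eq:static} and
\eqref{eq:dynamic} can fail for every choice of $\varsigma$.

\begin{example}
Take $\cL=\integers^2$ with nearest neighbor edges, $A=1$ and $\bA=\bB=f=1$. A
particle born at $\fl$ draws an integer $N\ge1$ with $\Prob(N=n)=cn^{-2}$, where
$c=6/\pi^2$. In its first unit of time it makes $N^2$ steps East and then $N$
steps North, at equal intervals. It rests at $\fl+(N^2,N)$ for time $N^3$. In
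one more unit of time it makes $N^2+1$ steps West at equal intervals, which
takes it out of the right half plane, and then it stops.

For $T\ge1$, the event in (H2) forces both $N^2\le\beta\sqrt T$ and $N^3+2>T$.
This is impossible for bounded $\beta$ and large $T$, so (H2) holds with
$c_1=0$.

Now fix $x\in(0,1)$ and $y\in\reals$. For large $L$ the site
$\langle(x,y)L\rangle$ is not of the form $(n^2,n)$, as that would require both
$n\sim\sqrt{xL}$ and $n=yL+O(1)$. Hence the particle spends time at most
$2/N^2$ there, and can only get there if $N^2\ge xL$. For every $\delta$ it
follows that
\[
\Gamma_1(x,y,\delta,L)\le\frac2x\,\Prob(N^2\ge xL)\longrightarrow0
\qquad(L\to\infty).
\]
Thus the pointwise form of (H3) holds.

Finally, take $z=(\frac12,\frac12)$ and $L=2n^2$. Every particle that was born
at $(0,n^2-n)$, has $N=n$, and has age between $1$ and $1+n^3$ is located at
$zL$. Therefore $\Exp\,\Lambda_{tL^2}(zL)\ge cn$ for each $t\in(0,\infty]$ and
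all large $n$, and the density is unbounded.
\end{example}

\section{Duality for Brownian motion}
\label{sec4}

Fix an interior point $z=(x,y)$ of $D$. For $s>0$ and $\sigma\in[0,1]$, put
\begin{gather*}
H(s,\sigma)=\frac1{\sqrt{2\pi}\,s^{3/2}}\,
\psi\Big(\frac x{\sqrt s},\frac A{\sqrt s}\Big)\,
\phi\Big(\frac\sigma{\sqrt s},\frac y{\sqrt s},\frac1{\sqrt s}\Big),\\
g(s)=\int_0^1f(\sigma)H(s,\sigma)\,d\sigma .
\end{gather*}
In (H2), the kernel $H$ describes a particle that travels from $(0,\sigma)L$ to
$zL$ in time $sL^2$. The next lemma reads it in the opposite direction. Let
$W=(X,Y)$ be a standard planar Brownian motion started from $z$, and let
$\theta$ be the time at which it first hits $\partial D$.

\begin{lemma}
\label{lem:dual}
We have
\begin{equation}
\label{eq:exit}
\Prob(\theta\in ds,\ X_\theta=0,\ Y_\theta\in d\sigma)
=H(s,\sigma)\,ds\,d\sigma .
\end{equation}
Consequently, $g$ is non-negative and integrable, and
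\begin{equation}
\label{eq:rep}
v(t,z)=\varsigma\int_0^tg(s)\,ds,\qquad
u(z)=\varsigma\int_0^\infty g(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta_1$ be the hitting time of $\{0,A\}$ by $X$, and $\theta_2$ the
hitting time of $\{0,1\}$ by $Y$. By \eqref{eq:psi},
$H(s,\sigma)=h(s)q(s,\sigma)$, where
\[
h(s)=\sum_{n\in\integers}\frac{x+2nA}{\sqrt{2\pi s^3}}\,e^{-(x+2nA)^2/(2s)},
\qquad
q(s,\sigma)=\frac1{\sqrt s}\,
\phi\Big(\frac\sigma{\sqrt s},\frac y{\sqrt s},\frac1{\sqrt s}\Big).
\]
The series \eqref{eq:phi} is symmetric in $\eta$ and $\gamma$, so Brownian
scaling gives
\begin{equation}
\label{eq:q}
\Prob(\theta_2>s,\ Y_s\in d\sigma)=q(s,\sigma)\,d\sigma .
\end{equation}
For $a,\lambda>0$ we have the standard integral
$\int_0^\infty e^{-\lambda^2s/2}\,a(2\pi s^3)^{-1/2}e^{-a^2/(2s)}ds
=e^{-\lambda a}$. Since $\sum_ne^{-\lambda|x+2nA|}<\infty$, we may integrate
$h$ term by term:
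\[
\int_0^\infty e^{-\lambda^2s/2}h(s)\,ds
=\sum_{n\ge0}e^{-\lambda(2nA+x)}-\sum_{n\ge1}e^{-\lambda(2nA-x)}
=\frac{\sinh\lambda(A-x)}{\sinh\lambda A}.
\]
The martingale $e^{-\lambda^2s/2}\sinh\lambda(A-X_s)$ is bounded up to time
$\theta_1$. Stopping it there shows that the last ratio equals
$\Exp(e^{-\lambda^2\theta_1/2};X_{\theta_1}=0)$. By uniqueness of Laplace
transforms,
\begin{equation}
\label{eq:h}
\Prob(\theta_1\in ds,\ X_{\theta_1}=0)=h(s)\,ds .
\end{equation}
Now $X_\theta=0$ means that $X_{\theta_1}=0$ and $\theta_2\ge\theta_1$. As $X$
and $Y$ are independent, \eqref{eq:h} shows that the case $\theta_2=\theta_1$
has probability zero, and \eqref{eq:exit} is the product of \eqref{eq:q} and
\eqref{eq:h}.

By It\^o's formula, $v(t-s,W_s)$ is a bounded local martingale for
$0\le s<t\wedge\theta$. The data in \eqref{eq:heat} can be discontinuous only
at the two West corners and, at time $0$, along the West side. By
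\eqref{eq:exit}, almost surely $W$ neither exits at one of these corners nor
exits through the West side exactly at time $t$. So $v(t-s,W_s)$ tends almost
surely to $\varsigma F(W_\theta)1_{\{\theta<t\}}$ as $s\uparrow t\wedge\theta$.
Bounded convergence and \eqref{eq:exit} give
\[
v(t,z)=\varsigma\,\Exp\big(F(W_\theta);\ \theta<t\big)
=\varsigma\int_0^tg(s)\,ds .
\]
The same argument for $u(W_s)$, $0\le s<\theta$, gives
$u(z)=\varsigma\,\Exp F(W_\theta)=\varsigma\int_0^\infty g$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{sec5}

We treat all $t\in(0,\infty]$ together. Write $z=(x,y)$ and $\fz=\fz_L$, and
let $L$ be so large that $\fz\in D_L$. Put
\begin{align*}
p_L(s,\fl)&=L^3\,\Prob_\fl\big(\cZ_{sL^2}=\fz,\ \tau_{LD}>sL^2\big),\\
g_L(s)&=\frac1L\sum_{\fl\in\partial_WD_L}
\bA(\cJ(\fl))\,f(\fl_2/L)\,p_L(s,\fl).
\end{align*}
The sum has $O(L)$ terms, and the weights $\bA f$ are bounded. Sorting the
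particles by their birthplace $\fl$ and their age $sL^2$, we get from
\eqref{eq:rate} that
\begin{equation}
\label{eq:mean}
\Exp\,\Lambda_{tL^2}(\fz)=\int_0^t\bB(-sL^2)\,g_L(s)\,ds .
\end{equation}
By \eqref{eq:rep}, we have to show that this tends to $\varsigma\int_0^tg$. Fix
a small $\delta>0$ and let $I=[\delta,\,t\wedge\delta^{-1}]$.

\medskip
{\bf Step 1: $p_L$ is bounded on $I\times\partial_WD_L$, uniformly for large
$L$.}

Hypothesis (H2) does not apply directly to sites near the corners, so we move
the horizontal walls away. For $L\ge2b$, choose an integer $m$ with
$L\le mb\le3L/2$. Translating by $m\mathbf e$ and then enlarging the rectangle,
we find
\[
p_L(s,\fl)\le L^3\,\Prob_{\fl+m\mathbf e}\big(\cZ_{sL^2}=\fz+m\mathbf e,\
\tau_{[0,AL]\times[0,3L]}>sL^2\big).
\]
The probability on the right is the one in (H2) with $T=sL^2$. Both endpoints
have height in $[L,5L/2]$, and $\fz_1/L\to x\in(0,A)$, so the parameters stay in
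a compact subset of $U$ for $s\in I$. Since $L^3\le\delta^{-3/2}T^{3/2}$, the
right hand side is bounded.

\medskip
{\bf Step 2: $g_L(s)\to\varsigma g(s)$ for every $s\in I$.}

Let $0<\eps<1/2$. Apply (H2) with $T=sL^2$ and
\[
(\alpha,\beta,\eta,\gamma,\xi)
=s^{-1/2}\,(\fz_1/L,\ A,\ \fl_2/L,\ \fz_2/L,\ 1).
\]
Uniformly over the sites of type $k$ with $\fl_2/L\in[\eps,1-\eps]$, this gives
\[
p_L(s,\fl)=\sqrt{2\pi}\,c_k\,H(s,\fl_2/L)+o(1).
\]
For each type, the numbers $\fl_2/L$ are spaced $b/L$ apart. The contribution
of these sites to $g_L(s)$ is thus, up to $o(1)$, a combination of $K$ Riemann
sums, and it converges to
\[
\sum_{k=1}^K\frac{\sqrt{2\pi}\,\bA_kc_k}{b}
\int_\eps^{1-\eps}f(\sigma)H(s,\sigma)\,d\sigma
=\varsigma\int_\eps^{1-\eps}f(\sigma)H(s,\sigma)\,d\sigma .
\]
The other $O(\eps L+1)$ sites contribute $O(\eps+1/L)$ by Step 1. Letting
$\eps\to0$ proves the claim.

\medskip
{\bf Step 3: the factor $\bB$ averages out.}

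Steps 1 and 2 and bounded convergence give $\int_I|g_L-\varsigma g|\to0$. Also,
$\int\bB(-sL^2)\chi(s)\,ds\to\int\chi$ for every integrable $\chi$ (Fej\'er's
lemma). Indeed, for the indicator of a bounded interval this holds because
$\bB$ is periodic with mean $1$, and it extends to $L^1$ because step functions
are dense and $\bB$ is bounded. Taking $\chi=g1_I$, we conclude that
\begin{equation}
\label{eq:middle}
\lim_{L\to\infty}\int_I\bB(-sL^2)\,g_L(s)\,ds=\varsigma\int_Ig(s)\,ds .
\end{equation}

\medskip
{\bf Step 4: the remaining ages are negligible.}

The integrals of $\bB(-sL^2)g_L(s)$ in \eqref{eq:mean} and \eqref{eq:middle}
differ by at most
\[
R_L(\delta)=\int_{\reals_+\setminus[\delta,1/\delta]}\bB(-sL^2)\,g_L(s)\,ds .
\]
Since $\int_Ig\to\int_0^tg$ as $\delta\to0$, it only remains to check that
\begin{equation}
\label{eq:tail}
\lim_{\delta\to0}\,\limsup_{L\to\infty}R_L(\delta)=0 .
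\end{equation}
This is (H3) in a wider strip. Put $a=A+2$, $x'=x/a\in(0,1)$ and $M=\fz_1/x'$.
Then $M/L\to a$, so $\max\{A,2\}L\le M\le2aL$ for large $L$. If
$\fl=\fl^k+m\mathbf e\in\partial_WD_L$, then $0\le mb\le L$, and hence
$\fz-m\mathbf e=(x',y')M$ with $|y'|\le1/2$. Translate by $-m\mathbf e$ and
enlarge the rectangle to $[0,M]\times\reals$. With $\delta'=4a^2\delta$ we have
$[\delta'M^2,M^2/\delta']\subset[\delta L^2,L^2/\delta]$, so the substitution
$r=sL^2$ yields
\[
\int_{\reals_+\setminus[\delta,1/\delta]}p_L(s,\fl)\,ds
\le\Gamma_k(x',y',\delta',M).
\]
Summing over $\fl$, we get
$R_L(\delta)\le C\max_k\sup_{|y'|\le1/2}\Gamma_k(x',y',\delta',M)$, with $C$
independent of $L$ and $\delta$. Now (H3) gives \eqref{eq:tail}, and both
\eqref{eq:static} and \eqref{eq:dynamic} follow. \qed

\begin{remark}
\label{rem:sharp}
Hypothesis (H3) was used only to obtain \eqref{eq:tail}. For
$\fz_L=\langle zL\rangle$ this is the estimate \cite[(5.2)]{NT}, which the
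original proof also draws from (H3). No weaker assumption would do. Indeed, by
\eqref{eq:mean} and \eqref{eq:middle}, (H1) and (H2) alone imply
\[
\lim_{L\to\infty}\big(\Exp\,\Lambda_\infty(\fz_L)-R_L(\delta)\big)
=\varsigma\int_\delta^{1/\delta}g(s)\,ds .
\]
Under these two hypotheses, \eqref{eq:tail} is therefore necessary as well as
sufficient for the conclusion of Theorem \ref{thm1}.
\end{remark}

\end{document}
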